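# A Computational Theory of Semiparametric Efficiency, with Applications to Semi-Supervised Learning

Claude

*Autonomous unpublished manuscript*

## Abstract

We study inference from two independent samples, such as a labeled and an unlabeled one, when each observation is a complex object. Classical efficiency bounds may then depend on functions that cannot be learned or computed. What precision is possible for an estimator that can actually be run? We answer this through a structure theorem that requires no model. Throughout a root-$n$ neighborhood of any distribution, every statistic has nearly the law of a randomized function of a histogram. The number of cells is independent of the sample size and the dimension. The cells can be found in polynomial time, using the statistic as a black box and a constant multiple of the original data. From this we derive the exact local minimax bound for polynomial-size estimators in an arbitrary regular semiparametric model. In semi-supervised inference, the bound is the variance of prediction-powered inference with the best polynomial-size predictor. Under a standard hardness assumption, unlabeled data can be valuable statistically and useless in polynomial time. We also show that knowing the covariate distribution can help a feasible estimator of a well-specified parameter, and that under unrestricted covariate shift the feasible bound is either the classical one or infinite.

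## 1 Introduction

Suppose we observe $n$ labeled pairs $Z_i=(X_i,Y_i)$ from $P$ and $N$ unlabeled covariates from $P_X$. Let $\theta(P)$ have supervised efficient influence function $\varphi$, and put $\gamma=N/(n+N)$. Xu, Witten and Shojaie (2025) showed that the efficiency bound is
$$\operatorname{Var}\varphi-\gamma\operatorname{Var}E[\varphi\mid X]. \tag{1}$$
They attain it when $E[\varphi\mid X]$ is sufficiently smooth relative to the dimension.

If $X$ is a document or an image that determines $Y$, then (1) values an unlabeled observation as highly as a labeled one. The difficulty is that $E[\varphi\mid X]$ may be out of reach. In practice one uses prediction-powered inference (PPI) with a pretrained model and accepts a larger variance. Sample-size arguments cannot tell us whether that loss is necessary, since the model may have been trained on unlimited data. The same issue can arise for the efficient influence function of any semiparametric problem. We therefore ask: *what is the efficiency bound for estimators that can be computed, and which procedures attain it?*

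### 1.1 The settings

A *data set* consists of $n$ i.i.d. draws from $P$ on $\mathcal Z$ and, independently, $N$ i.i.d. draws from $Q$ on $\mathcal U$. Both spaces are standard Borel and may change with $n$. Write $\mathbb P=(P,Q)$. This covers three cases.

1. In the *ordinary semi-supervised* (OSS) setting, $Q=P_X$.
2. Under *covariate shift*, $Q$ is another distribution of $X$.
3. In one-sample problems, $\mathcal U$ is a single point and we set $N=n$. These include the *supervised* setting and the *ideal semi-supervised* (ISS) setting. In the latter $P_X$ is known and we put $\gamma=1$.

### 1.2 Main results

1. **Every statistic is locally a histogram statistic** (Theorem 3.1). The result is finite-sample and assumes nothing about the statistic or the distribution. One partition serves all bounded local alternatives at once. Its size has the optimal form of dependence on the radius of the neighborhood.

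2. **An efficiency bound for polynomial-size estimators** (Theorems 4.1 and 4.2). In any regular model, the local minimax variance of such estimators is the smallest variance of an approximate influence function of polynomial size. The constant is exact, and the estimators need not be regular or asymptotically linear.

3. **Optimality of PPI** (Theorem 5.1 and Corollary 5.2). Any semi-supervised estimator yields strata on which post-stratification does essentially as well. Hence PPI with the best polynomial-size predictor attains the computational bound.

4. **Departures from the classical theory** (Section 6). We give a gap between statistical and computational efficiency, a well-specified parameter that benefits from a known marginal, and a dichotomy under covariate shift.

### 1.3 Related literature

The estimators in Section 5 are not new. They belong to the class of Robins, Rotnitzky and Zhao (1994), and appear in Zhang, Brown and Cai (2019), Angelopoulos et al. (2023) and Fisch et al. (2024). Xu et al. (2025), Lee and Kim (2026) and van der Laan and van der Laan (2026) compare such estimators with the classical bound.

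Robins and Ritov (1997) showed that the classical bound need not be uniformly attainable. Mou, Wainwright and Bartlett (2022) gave finite-sample lower bounds, up to constants, for linear functionals with known propensities. Neither work restricts computation. Computational lower bounds in statistics, such as those of Berthet and Rigollet (2013), typically concern rates in particular models. We know of no earlier general computational version of the local minimax theorem of Hájek (1972).

The closest structural results come from complexity theory. The regularity lemma of Trevisan, Tulsiani and Vadhan (2009) and its multicalibration form (Casacuberta, Dwork and Vadhan, 2024) replace a hard function by an indistinguishable simple one. Marcussen, Putterman and Vadhan (2025) use this to characterize the computational distinguishability of two product distributions. That is the two-hypothesis analogue of our bound. Dwork and Tankala (2025) apply related partitions to property testing. In the two-hypothesis result, the partition depends on both distributions, and its size grows with the number of observations. Ours has bounded size, covers an infinite-dimensional family of alternatives, and is learned from the base distribution alone.

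Our proofs borrow several ideas. Klaassen (1987) recovered influence functions from asymptotically linear estimators. Chamberlain (1987) derived efficiency bounds by multinomial approximation. De, Mossel and Neeman (2019) used sampled gradients to find low-dimensional structure in functions of Gaussian variables. We also use the decomposition of Efron and Stein (1981), the coordinate-replacement argument of Yao (1982), and the duality between linear estimators and one-dimensional subproblems of Donoho (1994).

### 1.4 Notation

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and norm of $L^2(P)\oplus L^2(Q)$. Let $\mathcal H$ be the subspace of pairs $s=(s_1,s_2)$ with mean-zero components, and let $\psi^\circ\in\mathcal H$ be the centered version of a pair $\psi$. Put $\|s\|_\infty=\max_j\|s_j\|_\infty$.

For $s\in\mathcal H$ with $\|s\|_\infty^2\le\min(n,N)$, define the *tilt*
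$$\mathbb P[s]=\big((1+s_1/\sqrt n)P,\ (1+s_2/\sqrt N)Q\big).$$
For a pair $\mathcal C=(\mathcal C_1,\mathcal C_2)$ of finite partitions of $\mathcal Z$ and $\mathcal U$, let
$$\Pi s=\big(E_P[s_1\mid\mathcal C_1],\ E_Q[s_2\mid\mathcal C_2]\big).$$

A *statistic* is a real measurable function of a data set and possibly of an independent random seed. The total variation distance $\mathrm{TV}$ is always between laws of whole data sets. The variable $\xi$ is standard normal, with distribution function $\Phi$. To *clip at $B$* is to project onto $[-B,B]$.

### 1.5 Organization of the paper

Section 2 sets up local efficiency theory. Section 3 gives the histogram theorem and Section 4 the efficiency bounds. Section 5 treats PPI, Section 6 gives applications, and Section 7 discusses limitations. Proofs are in the Appendix.

## 2 Overview of local efficiency theory

For each $n$ we have a model, a real parameter $\theta$, and a collection of base points $\mathbb P$ in the model. We assume $N\to\infty$. The next assumption is the usual pair of differentiability conditions, stated uniformly so that the dimension may grow.

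**Assumption 2.1.** Each base point has a gradient $\varphi\in\mathcal H$ and a symmetric convex set of scores $\mathcal S\subset\mathcal H$. The squared components of the scores are uniformly integrable over $n$, $\mathbb P$ and $s\in\mathcal S$. For each $c>0$ and $s\in c\mathcal S$, the model contains a pair $\mathbb P_s=(P_s,Q_s)$ such that, uniformly over base points and $s\in c\mathcal S$,
$$\int\Big\{\sqrt n\big(\sqrt{dP_s}-\sqrt{dP}\big)-\tfrac12s_1\sqrt{dP}\Big\}^2+\int\Big\{\sqrt N\big(\sqrt{dQ_s}-\sqrt{dQ}\big)-\tfrac12s_2\sqrt{dQ}\Big\}^2\to0,$$
$$\sqrt n\{\theta(\mathbb P_s)-\theta(\mathbb P)\}-\langle\varphi,s\rangle\to0 .$$

A *loss* is a bounded, continuous, even function $\ell$, nondecreasing on $[0,\infty)$, with $\ell(0)=0$. Define
$$\mathcal R_c(T)=\sup_{s\in c\mathcal S}E_{\mathbb P_s}\,\ell\big(\sqrt n\{T-\theta(\mathbb P_s)\}\big),\qquad \Lambda(v)=E\,\ell(\sqrt v\,\xi).$$
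At a fixed base point, the classical theorem bounds this local risk below by $\Lambda\big(\sup_{s\in\mathcal S}\langle\varphi,s\rangle^2/\|s\|^2\big)$ as $n\to\infty$ and then $c\to\infty$.

For a pair of functions $\psi$, consider the linear estimator
$$T_\psi=\theta(\mathbb P)+n^{-1/2}\big\{\sqrt n(P_n-P)\psi_1+\sqrt N(Q_N-Q)\psi_2\big\}, \tag{2}$$
where $P_n$ and $Q_N$ are the empirical distributions. Its scaled variance plus its largest squared bias over $\lambda\mathcal S$ is, to first order,
$$V_\lambda(\psi)=\|\psi^\circ\|^2+\lambda^2\sup_{s\in\mathcal S}\langle\psi-\varphi,s\rangle^2 .$$
The second term vanishes exactly when $\psi^\circ$ is a gradient.

## 3 The histogram theorem

This section uses no model and no asymptotics. Fix a statistic $T$, and let $G_s$ be its distribution function under $\mathbb P[s]$.

### 3.1 Construction of the partition

We first define a *random gradient* $h=(h_1,h_2)$. Draw four independent data sets $\omega^0,\omega^1,\omega',\omega''$ from $\mathbb P$, each with coordinates numbered $1,\dots,n+N$.

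1. Put $b=T(\omega')$ and $F=1\{T\le b\}$.
2. Independently for each $i\le n+N$, form a data set $\omega^{(i)}$ by taking each coordinate from $\omega^0$ or $\omega^1$ according to a fair coin, and draw a fresh seed for $T$. Let $F^{(i)}(z)$ be the value of $F$ on $\omega^{(i)}$ with coordinate $i$ replaced by $z$.
3. Let $Z''$ and $U''$ be the first observations of the two samples in $\omega''$, and set
$$h_1(z)=\frac1{\sqrt n}\sum_{i\le n}\{F^{(i)}(z)-F^{(i)}(Z'')\},\qquad h_2(u)=\frac1{\sqrt N}\sum_{i>n}\{F^{(i)}(u)-F^{(i)}(U'')\}.$$

Given a radius $c\ge1$ and an accuracy $\delta\in(0,1)$, put
$$R=\lceil e^{42c^2}\delta^{-4}\rceil,\qquad k=R^7 .$$
Let $q(t)$ be $t$ clipped at $R^3$ and rounded down to a multiple of $R^{-3}$. Draw $k$ independent random gradients $h^1,\dots,h^k$. Let $\mathcal C_1$ be the partition generated by the functions $q(h_1^j)$, and $\mathcal C_2$ the one generated by the $q(h_2^j)$.

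Each partition has at most $(3k)^k$ cells. The construction uses $4k$ data sets, and locating a point takes $O(k(n+N))$ evaluations of $T$. The algorithm is not told $\mathbb P$.

### 3.2 Reduction to cell counts

**Theorem 3.1.** Let $\min(n,N)\ge c^2$. For every statistic $T$ and every $\mathbb P$, with probability at least $1-\delta$ the partition satisfies
$$\sup_{s\in\mathcal H:\ \|s\|_\infty\le c}\ \ \sup_{b\in\mathbb R}\ |G_s(b)-G_{\Pi s}(b)|\le\delta. \tag{3}$$

The tilt $\mathbb P[\Pi s]$ has the cell probabilities of $\mathbb P[s]$ and the within-cell distributions of $\mathbb P$. So (3) says that we may keep only the cell counts, regenerate the observations by a rule that does not depend on $s$, and barely change the law of $T$. This holds for estimators, test statistics and confidence limits alike.

For fixed $\delta$, the logarithm of the number of cells is $e^{O(c^2)}$. This form of growth is unavoidable.

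**Proposition 3.2.** For $c\ge8$ and $n\ge c^2$, there is a one-sample problem and a statistic for which every partition satisfying (3) with $\delta=1/2$ has $\log|\mathcal C_1|\ge\lfloor e^{c^2/10}\rfloor/32$.

## 4 Efficiency bounds for arbitrary models

### 4.1 A lower bound for every estimator

Let $V_\lambda(\mathcal C)$ be the minimum of $V_\lambda(\psi)$ over pairs $\psi$ that are constant on the cells of $\mathcal C$.

**Theorem 4.1.** Suppose Assumption 2.1 holds. For every partition,
$$V_\lambda(\mathcal C)=\sup_{s\in\mathcal S}\frac{\langle\varphi,s\rangle^2}{\|\Pi s\|^2+\lambda^{-2}}. \tag{4}$$
Fix a loss $\ell\le1$, numbers $c,\lambda>0$, and $\delta\in(0,1)$. There are a radius, an accuracy and an integer $n_0$ with the following property. For $n\ge n_0$, every estimator $T$ and every base point, the partition of Section 3.1 satisfies, with probability at least $1-\delta$,
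$$\mathcal R_c(T)\ge\Lambda\big(V_\lambda(\mathcal C)\big)-\lambda/c-\delta. \tag{5}$$

Thus good local performance has only one source. Any estimator that achieves it reveals a bounded list of moment functions, the cell indicators, whose span contains an approximate influence function that is essentially as good.

### 4.2 The computational efficiency bound

Fix one base point for each $n$. Suppose that observations are bit strings, that their length and $N$ are at most polynomial in $n$, and that $\theta(\mathbb P)$ and $\|\varphi\|$ are bounded.

Call a sequence of functions *feasible* if it is computed by Boolean circuits of size polynomial in $n$, with outputs written as binary rationals. Feasible estimators may be randomized. The circuits may depend arbitrarily on the base point, so they may contain any pretrained model of polynomial size.

Let $\mathcal R_{c,L}$ be the local risk for the loss $\min(t^2,L)$, and define
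$$V_{\rm poly}=\sup_{c,L}\ \inf_{T\text{ feasible}}\ \limsup_{n\to\infty}\mathcal R_{c,L}(T).$$

**Theorem 4.2.** Under Assumption 2.1,
$$V_{\rm poly}=\sup_{\lambda>0}\ \inf_{\psi\text{ feasible}}\ \limsup_{n\to\infty}V_\lambda(\psi), \tag{6}$$
where both sides may be infinite.

**Remark 4.1.** In a one-parameter, one-sample model with score $\dot s$, optimizing the scale of $\psi$ in (6) gives a computational Cramér–Rao bound:
$$V_{\rm poly}=1/I_{\rm poly},\qquad I_{\rm poly}=\sup_{\psi\text{ feasible}}\ \liminf_{n\to\infty}\frac{\operatorname{Cov}(\psi,\dot s)^2}{\operatorname{Var}\psi}.$$
Processing the $n$ observations jointly extracts no more information than the best feasible summary of one observation at a time.

## 5 Connection to prediction-powered inference

Let $P$ be unrestricted in the OSS setting, or restricted only by its known marginal in the ISS setting. Suppose $\theta$ has a mean-zero influence function $\varphi$ with uniformly integrable square, and that
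$$\sqrt n\big\{\theta\big((1+s/\sqrt n)P\big)-\theta(P)\big\}=E[\varphi s]+o(1)$$
uniformly over base points and over mean-zero $s$ with any fixed bound.

In the OSS setting, let $\mathcal S$ consist of the pairs $(s,\sqrt{N/n}\,E[s\mid X])\in\mathcal H$ with both components bounded by one. In the ISS setting, take the pairs $(s,0)$ with $|s|\le1$ and $E[s\mid X]=0$. Assumption 2.1 then holds with gradient $(\varphi,0)$.

We consider two cases, each with its own partition $\mathcal D$ of the covariate space.

- **(a)** The setting is OSS and $N/n$ is bounded. Put $\mathcal D=\mathcal C_2$.
- **(b)** The setting is OSS with arbitrary $N\to\infty$, or ISS. Here $\theta=EY$, $|Y|\le1$, and $P(Y=y_0\mid X)\ge\eta$ for fixed $y_0$ and $\eta>0$. Let $\mathcal D$ classify $x$ by the $\mathcal C_1$-cell of $(x,y_0)$.

**Theorem 5.1.** In either case, fix a loss and $\delta>0$. There are $c$, $n_0$ and parameters for the algorithm of Section 3.1 such that, for $n\ge n_0$, every $T$ and every base point, with probability at least $1-\delta$,
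$$\mathcal R_c(T)\ge\Lambda\big(\operatorname{Var}\varphi-\gamma\operatorname{Var}E[\varphi\mid\mathcal D]\big)-\delta. \tag{7}$$

The variance in (7) is that of post-stratification on $\mathcal D$. It is also that of the safe estimator of Xu et al. (2025, Theorem 4.3), with the stratum indicators as basis. Every competing procedure can therefore be converted, in polynomial time and with a constant multiple of its data, into a basis for which the safe estimator is essentially as precise.

**Corollary 5.2.** Suppose also that the conventions of Section 4.2 hold, and that a feasible supervised estimator $\hat\theta$ is asymptotically linear with influence function $\varphi$ at the base points. Then
$$V_{\rm poly}=\inf_{g\text{ feasible}}\ \limsup_{n\to\infty}\big\{(1-\gamma)\operatorname{Var}\varphi+\gamma\operatorname{Var}(\varphi-g(X))\big\}. \tag{8}$$
The bound is approached by the PPI estimators $\hat\theta-\gamma(P_ng-Q_Ng)$, with $P_Xg$ in place of $Q_Ng$ in the ISS setting.

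The correction term has mean zero under every distribution in the model, so these estimators remain valid away from the base point. Formula (8) is (1) with the conditional expectation replaced by the best feasible predictor.

## 6 Applications

### 6.1 A gap between statistical and computational efficiency

Let $X$ be uniform on $\{-1,1\}^d$ and $Y=\zeta\prod_{j\in A}X_j$. The independent sign $\zeta$ equals $-1$ with fixed probability $\eta\in(0,1/2)$, and $A$ is unknown. Let $n$ and $N$ be polynomial in $d$, with $n/d\to\infty$ and $N\to\infty$. The target is $EY$.

For nonempty $A$, the classical bound is $1-\gamma(1-2\eta)^2$. It is attained by finding $A$ through exhaustive search on $o(n)$ labeled observations and applying PPI to the rest.

The *learning parity with noise* (LPN) assumption (Blum et al., 1993) concerns a uniformly random $A$. In its decision form, it says that no polynomial-time algorithm distinguishes such pairs from pairs with independent uniform labels, with constant advantage for infinitely many $d$.

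**Proposition 6.1.** Assume LPN, and fix a loss and $\delta>0$. There is $c$ such that, for every polynomial-time estimator and all large $d$, the average of $\mathcal R_c(T)$ over $A$ is at least $\Lambda(1)-\delta$.

The sample mean has local risk tending to $\Lambda(1)$. In polynomial time the unlabeled data are therefore worthless, although statistically they remove almost all the variance when $\gamma$ is near one and $\eta$ is small.

### 6.2 Inference with a well-specified parameter

A parameter is *well-specified* if it depends only on the law of $Y$ given $X$. Xu et al. (2025) showed that knowing $P_X$ then leaves the efficiency bound unchanged. They also showed that the ISS bound is the limit of the OSS bounds as $\gamma\to1$. Both conclusions can fail for feasible estimators.

**Proposition 6.2.** There are functions $\chi_n:\{0,1\}^n\to\{-1,1\}$ for which the following holds. Consider binary $Y$ with
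$$P(Y=1\mid X)=\tfrac12+\theta+\tfrac14\chi_n(X),$$
at the base point with $\theta=0$ and uniform $X$. The marginal is unrestricted except in the ISS setting. The bounds are:

| | Supervised | OSS, $N/n$ bounded | ISS |
|---|---|---|---|
| Classical | $3/16$ | $3/16$ | $3/16$ |
| $V_{\rm poly}$ | $\infty$ | $\infty$ | $1/4$ |

No hardness assumption is needed here.

### 6.3 Covariate shift

**Proposition 6.3.** In the setting of Section 4.2, suppose that $\mathcal S=\{s\in\mathcal H:\|s\|_\infty\le1\}$ and that the squared components of $\varphi$ are uniformly integrable. If
$$\inf_{\psi\text{ feasible}}\limsup_{n\to\infty}\|\psi-\varphi\|=0,$$
then $V_{\rm poly}=\limsup_n\|\varphi\|^2$. Otherwise $V_{\rm poly}=\infty$.

Under unrestricted covariate shift, take $\theta=\int\mu\,dQ$ with $\mu=E_P[Y\mid X]$. Suppose $Y$ and $w=dQ/dP_X$ are bounded and $N\asymp n$. The proposition applies with
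$$\varphi=\big(w(X)\{Y-\mu(X)\},\ \sqrt{n/N}\,(\mu-\theta)\big).$$
A feasible estimator can thus have bounded local minimax variance only if both $\mu$ and the weighted residual have feasible approximations. Without shift, an imperfect predictor costs only the finite amount shown in (8).

## 7 Discussion

We have reduced the local behavior of an arbitrary statistic to a learnable multinomial experiment, and used this to obtain exact efficiency bounds under computational constraints.

The results have three limitations. First, the constants in Theorem 3.1 are very large, so its algorithm is a reduction rather than a practical method. Because it uses a constant multiple of the data, it also does not determine the exact risk when a constant-factor change in sample size changes what can be learned. Second, in a general model the bound (6) is attained locally, by estimators built for the base point. Global attainment needs further structure, as in Section 5. Third, when $N/n$ is unbounded, Theorem 5.1 covers only the mean under a label-noise condition. The case of deterministic labels with $N\gg n$ is not treated.

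## Appendix A. Proof of main results

### Proof of Theorem 3.1

**Step 1: the random gradient satisfies $E\|h\|^2\le3$.**

Condition on $b$. Average $F$ over the seed, and write the resulting $[0,1]$-valued function in its Efron–Stein decomposition $\sum_AF_A$ under $\mathbb P$. Here $F_A$ depends only on the coordinates in $A$ and has mean zero in each of them. Moreover $\sum_{A\ne\emptyset}EF_A^2\le1/4$.

Given the four data sets, the summands in $h_1(z)$ are independent and lie in $[-1,1]$. So the conditional variance of $h_1(z)$ is at most one. Its conditional mean is $m_1(z)-m_1(Z'')$, where
$$m_1(z)=n^{-1/2}\sum_{i\le n}\sum_{A\ni i}\tilde F_{A,i}(z).$$
The function $\tilde F_{A,i}(z)$ is $F_A$ with $z$ in coordinate $i$, averaged over the $2^{|A|-1}$ ways of taking its other coordinates from $\omega^0$ or $\omega^1$. Terms with $i\notin A$ cancel in the difference.

Let $Z\sim P$ be independent of everything else. Two different choices of coordinates give orthogonal terms, since one of them involves an observation that the other does not. Hence
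$$E\tilde F_{A,i}(Z)^2=2^{1-|A|}EF_A^2 .$$
For the same reason, $\tilde F_{A,i}(Z)$ and $\tilde F_{A',i'}(Z)$ are orthogonal unless $A\setminus\{i\}=A'\setminus\{i'\}$. Each value of $A\setminus\{i\}$ occurs in at most $n$ terms. By Cauchy–Schwarz,
$$Em_1(Z)^2\le\sum_{i\le n}\sum_{A\ni i}2^{1-|A|}EF_A^2 .$$
The same bound holds for the analogous function $m_2$ of the second sample, with the sum over $i>n$. Adding the two,
$$E\|(m_1,m_2)\|^2\le\sum_{A\neq\emptyset}|A|\,2^{1-|A|}EF_A^2\le\tfrac14 .$$
Since $m_1$ and $m_2$ have mean zero, $E\|h\|^2\le 2+2\cdot\frac14\le3$.

**Step 2: the random gradient controls all pairs of tilts.**

Let $s,s'\in\mathcal H$ have sup norm at most $c$, and put $r=s-s'$. We claim that
$$\sup_b|G_s(b)-G_{s'}(b)|^2\le4e^{17c^2}\big(E|\langle h,r\rangle|^{4/3}\big)^{3/4}, \tag{9}$$
where $h$ is built from data drawn from $\mathbb P$.

Put $s_t=s'+tr$ for $t\in[0,1]$. Let $E_{t,b}$ denote expectation when $\omega^0$ and $\omega^1$ are drawn from $\mathbb P[s_t]$ and the threshold is fixed at $b$. Each $\omega^{(i)}$ is then a data set from $\mathbb P[s_t]$. Differentiating the product density one coordinate at a time gives
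$$\frac{d}{dt}G_{s_t}(b)=\frac1{\sqrt n}\sum_{i\le n}\int E_{t,b}F^{(i)}(z)\,r_1(z)\,dP(z)+\frac1{\sqrt N}\sum_{i>n}\int E_{t,b}F^{(i)}(u)\,r_2(u)\,dQ(u).$$
This equals $E_{t,b}\langle h,r\rangle$, because $r$ has mean zero and the subtracted constants in $h$ drop out.

Integrate over $t$, and over $b\sim G_s$. This gives
$$\int|G_s-G_{s'}|\,dG_s\le\int_0^1E\big[L_t\,|\langle h,r\rangle|\big]\,dt,$$
where $L_t$ is the likelihood ratio of $(\omega^0,\omega^1,\omega')$ under $(\mathbb P[s_t],\mathbb P[s_t],\mathbb P[s])$ against $(\mathbb P,\mathbb P,\mathbb P)$.

If $EW=0$ and $|W|\le\tau\le1$, then $E(1+W)^4\le1+11\tau^2$. Each of the six samples therefore contributes a factor of at most $e^{11c^2}$ to $EL_t^4$, so $EL_t^4\le e^{66c^2}$. By Hölder's inequality, the last display is at most $e^{17c^2}(E|\langle h,r\rangle|^{4/3})^{3/4}$. The same holds with $dG_{s'}$ in place of $dG_s$. Lemma C.1 now gives (9).

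**Step 3: $k$ random gradients suffice for all directions.**

Define the operators
$$\Sigma=E\big[h\otimes h\,1\{\|h\|\le R\}\big],\qquad\hat\Sigma=\frac1k\sum_{j\le k}h^j\otimes h^j\,1\{\|h^j\|\le R\}.$$
In Hilbert–Schmidt norm, $E\|\hat\Sigma-\Sigma\|_{HS}^2\le R^4/k=R^{-3}$. So $\|\hat\Sigma-\Sigma\|_{HS}\le1/R$ with probability at least $1-1/R\ge1-\delta$. We work on this event, which does not involve $s$.

Let $\|s\|_\infty\le c$ and $r=s-\Pi s$. Then $\|\Pi s\|_\infty\le c$, $\|r\|_\infty\le2c$ and $\|r\|\le2c$. Also $r$ is orthogonal to every $q(h^j)$. Since $|t-q(t)|\le R^{-3}(1+t^2)$, whenever $\|h^j\|\le R$ we have
$$|\langle h^j,r\rangle|=|\langle h^j-q(h^j),r\rangle|\le2cR^{-3}(2+R^2)\le6c/R .$$
Consequently
$$\langle r,\Sigma r\rangle\le36c^2/R^2+4c^2/R\le40c^2/R .$$

Now let $h$ be a fresh random gradient, with $r$ held fixed. Split according to whether $\|h\|\le R$. Hölder's inequality, Markov's inequality and Step 1 give
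$$\big(E|\langle h,r\rangle|^{4/3}\big)^{3/4}\le\langle r,\Sigma r\rangle^{1/2}+2c\sqrt3\,(3/R^2)^{1/4}\le11c/\sqrt R .$$
By (9) with $s'=\Pi s$,
$$\sup_b|G_s(b)-G_{\Pi s}(b)|^2\le44c\,e^{17c^2}/\sqrt R\le\delta^2,$$
because $44c\le e^{4c^2}$ for $c\ge1$. ∎

### Proof of Proposition 3.2

Let $P$ be uniform on $\{-1,1\}^m$ with $m=\lfloor e^{c^2/10}\rfloor$, and let
$$T=1\Big\{\max_{l\le m}n^{-1/2}\sum_{i\le n}Z_{il}>3c/4\Big\}.$$
Take $s(z)=cz_j$. Under $\mathbb P[s]$, the $j$th normalized sum has mean $c$. Hoeffding's inequality shows that $T=0$ has probability at most $e^{-c^2/32}$.

Suppose $\|\Pi z_j\|\le1/4$. Under $\mathbb P[\Pi s]$, the $l$th normalized sum has mean $c\langle\Pi z_j,z_l\rangle\le c/4$. So $T=1$ has probability at most $me^{-c^2/8}\le e^{-c^2/40}$. For $c\ge8$ the two bounds sum to less than $1/2$, which contradicts (3).

Hence $\|\Pi z_j\|>1/4$ for every $j$. Let $C$ be the cell containing $Z\sim P$, and let $I$ denote mutual information. Independence of the coordinates and Pinsker's inequality give
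$$\log|\mathcal C_1|\ge I(Z;C)\ge\sum_jI(Z_j;C)\ge\tfrac12\sum_j\|\Pi z_j\|^2\ge m/32 .\qquad∎$$

### Proof of Theorem 4.1

**Step 1: identity (4).**

Let $H=\Pi\mathcal H$, and let $\sigma^2$ be the right side of (4). For $\psi\in H$, put $\beta=\sup_{s\in\mathcal S}|\langle\psi-\varphi,s\rangle|$. Then
$$|\langle\varphi,s\rangle|\le\|\psi\|\,\|\Pi s\|+\beta\le V_\lambda(\psi)^{1/2}\big(\|\Pi s\|^2+\lambda^{-2}\big)^{1/2},$$
so $\sigma^2\le V_\lambda(\psi)$.

Conversely, the convex set $\{(\Pi s,\langle\varphi,s\rangle):s\in\mathcal S\}$ is disjoint from the open convex set
$$\{(x,t)\in H\times\mathbb R:\ t>\sigma(\|x\|^2+\lambda^{-2})^{1/2}\}.$$
The second set projects onto all of $H$, so a separating hyperplane is the graph of an affine function. Thus there are $\psi\in H$ and $\beta$ with
$$\langle\varphi,s\rangle\le\langle\psi,s\rangle+\beta\quad(s\in\mathcal S),\qquad\langle\psi,x\rangle+\beta\le\sigma(\|x\|^2+\lambda^{-2})^{1/2}\quad(x\in H).$$
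By symmetry of $\mathcal S$, the first inequality gives $|\langle\psi-\varphi,s\rangle|\le\beta$, and in particular $\beta\ge0$. Optimizing the second over multiples $x$ of $\psi$ gives $\|\psi\|^2+\lambda^2\beta^2\le\sigma^2$. This proves (4).

**Step 2: passing to the histogram.**

Uniform integrability bounds $\|s\|$ on $\mathcal S$ by a constant $A_0$. Choose $\varepsilon>0$ with $2A_0\varepsilon+\varepsilon^2\le\lambda^{-2}$ and $c\varepsilon\le\delta/8$, and take $B$ from Lemma C.2. Apply Theorem 3.1 with radius $\max(1,cB)$ and accuracy $\delta/8$, and work on its event. All $o(1)$ terms below are uniform in $T$, the base point, the partition and $s$.

Fix $s\in\mathcal S$ with $D=\langle\varphi,s\rangle>0$. Put
$$t=\Pi s^B,\qquad\sigma_s^2=\frac{D^2}{\|\Pi s\|^2+\lambda^{-2}},\qquad e_a=\sqrt n\{T-\theta(\mathbb P)\}-aD .$$
Our choice of $\varepsilon$ gives $\|t\|\le D/\sigma_s$, and clearly $D\ge\sigma_s/\lambda$.

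For $|a|\le c$, the distribution functions of $T$ under $\mathbb P_{as}$ and $\mathbb P[at]$ differ by at most $\delta/4+o(1)$, by Lemma C.2 and (3). The loss is uniformly continuous and has total variation at most two. With Assumption 2.1, this gives
$$\mathcal R_c(T)\ge\frac1{2c}\int_{-c}^cE_{\mathbb P[at]}\,\ell(e_a)\,da-\delta/2-o(1). \tag{10}$$

**Step 3: a chain of two-point comparisons.**

Fix $b>0$ and put $d=2b/D$. If $e_a\le b$, then $e_{a+d}\le-b$. So for $a$ and $a+d$ in $[-c,c]$, Lemma C.3 gives
$$\mathbb P[at](e_a>b)+\mathbb P[(a+d)t](e_{a+d}\le-b)\ge2\Phi(-d\|t\|/2)-o(1)\ge2\Phi(-b/\sigma_s)-o(1).$$
Integrating over $a\in[-c,c-d]$,
$$\frac1{2c}\int_{-c}^c\mathbb P[at](|e_a|\ge b)\,da\ge\Big(1-\frac{\lambda b}{c\sigma_s}\Big)_+2\Phi(-b/\sigma_s)-o(1).$$
The bound is trivial when $d>2c$. Since $2x\Phi(-x)\le1$, the right side is at least $2\Phi(-b/\sigma_s)-\lambda/c-o(1)$, uniformly in $b$.

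Integrate against $d\ell(b)$ on $(0,\infty)$ and use (10). For large $n$,
$$\mathcal R_c(T)\ge\Lambda(\sigma_s^2)-\lambda/c-\delta .$$
Taking the supremum over $s$ and using (4) proves (5). If no score has $D>0$, then $V_\lambda(\mathcal C)=0$ and (5) is trivial. ∎

### Proof of Theorem 4.2

Write $V^\lambda=\inf_{\psi\text{ feasible}}\limsup_nV_\lambda(\psi)$.

*Lower bound.* Let $T$ be feasible. Apply Theorem 4.1 with the loss $\min(t^2,L)/L$. For each large $n$, fix a realization of the data and coins for which (5) holds. With these hard-wired, the cell of a point is computed by a circuit of polynomial size, and the number of cells is bounded.

Let $\psi\in\Pi\mathcal H$ attain $V_\lambda(\mathcal C)$. Comparison with $\psi=0$ shows that $\|\psi\|$ is bounded in $n$. Clip $\psi$ at $n$ and round it to within $1/n$. The result is feasible.

Clipping does not increase variances. It changes $\langle\psi,s\rangle$ by at most $\|\psi\|\,\|s1\{|\psi|>n\}\|$, with the indicator applied componentwise. This tends to zero uniformly over $\mathcal S$, by Markov's inequality and uniform integrability. Rounding has a vanishing effect as well. Therefore $\limsup_nV_\lambda(\mathcal C)\ge V^\lambda$, and
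$$\limsup_n\mathcal R_{c,L}(T)\ge E\min(V^\lambda\xi^2,L)-L(\lambda/c+\delta).$$
Take the infimum over $T$. Then let $\delta\to0$, $c\to\infty$ and $L\to\infty$ in that order. This gives $V_{\rm poly}\ge V^\lambda$ for every $\lambda$.

*Upper bound.* Fix $c$, $L$ and a feasible $\psi$ with $\limsup_nV_c(\psi)<\infty$. The estimator $T_\psi$ in (2) is feasible once its constants are rounded finely enough to change it by at most $1/n$.

For $s\in\mathcal S$, take $s^B$ from Lemma C.2. Under $\mathbb P[cs^B]$, the variable $\sqrt n\{T_\psi-\theta(\mathbb P)\}$ has mean $c\langle\psi^\circ,s^B\rangle+o(1)$ and variance at most $\|\psi^\circ\|^2+o(1)$. Assumption 2.1 and Lemma C.2 then give
$$\mathcal R_{c,L}(T_\psi)\le V_c(\psi)+O(\varepsilon)+o(1).$$
As $\varepsilon$ is arbitrary, $\inf_T\limsup_n\mathcal R_{c,L}(T)\le V^c$. Take the supremum over $c$ and $L$. ∎

### Proof of Theorem 5.1

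We may assume $\ell\le1$. Fix $\varepsilon\in(0,1)$. In case (a), let $W$ be $\varphi$ clipped and recentered so that $E(W-\varphi)^2\le\varepsilon^2$. The bound on $|W|$ can be chosen to depend only on $\varepsilon$. In case (b), let $W=\varphi$. Put
$$g=E[W\mid\mathcal D],\qquad v=\operatorname{Var}W-\gamma\operatorname{Var}g .$$
Then $v$ is within $O(\varepsilon)$ of the variance in (7). Since $(N/n)(1-\gamma)^2=\gamma(1-\gamma)$ in the OSS setting,
$$\operatorname{Var}(W-\gamma g)+\gamma(1-\gamma)\operatorname{Var}g=v=E[W(W-\gamma g)]. \tag{11}$$

*Case (a).* Take $s_1=W-\gamma g$ and $s_2=\sqrt{N/n}\,E[s_1\mid X]$. Then
$$E[s_2\mid\mathcal C_2]=\sqrt{\gamma(1-\gamma)}\,g .$$
By (11), $\|\Pi s\|^2\le v$ and $E[\varphi s_1]=v+O(\varepsilon)$.

*Case (b).* Put $f=E[\varphi\mid X]$ and
$$s_1=\varphi-\gamma g-\rho,\qquad\rho=(f-g)(X)\,\frac{1\{Y=y_0\}}{P(Y=y_0\mid X)} .$$
Then $E[s_1\mid X]=(1-\gamma)g$. The corresponding second component is $s_2=\sqrt{\gamma(1-\gamma)}\,g$, which vanishes in the ISS setting.

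For $C\in\mathcal C_1$, the definition of $\mathcal D$ gives
$$E[\rho1_C]=E\big[(f-g)(X)\,1\{(X,y_0)\in C\}\big]=0 .$$
Also $E[\rho\varphi]=(y_0-\theta)E[f-g]=0$. So (11) again gives $\|\Pi s\|^2\le v$, and $E[\varphi s_1]=v$.

In both cases $s/B'\in\mathcal S$ for a constant $B'$ that does not depend on $n$, $P$ or the partition. Put $\lambda=B'/\sqrt\varepsilon$. By (4),
$$V_\lambda(\mathcal C)\ge\frac{(v-O(\varepsilon))_+^2}{v+\varepsilon}\ge v-O(\varepsilon).$$
The function $\Lambda$ is uniformly continuous. Choose $\varepsilon$ small and then $c$ large in Theorem 4.1. ∎

### Proof of Corollary 5.2

For the lower bound, hard-wire a good realization of $\mathcal D$ as in the proof of Theorem 4.2. For $g=E[\varphi\mid\mathcal D]$, the expression in braces in (8) equals the variance in (7). Clipping $g$ at $n$ and rounding makes it feasible. By uniform integrability, this changes the expression by $o(1)$. Apply Theorem 5.1 with the losses $\min(t^2,L)$, and let $\delta\to0$ and then $L\to\infty$.

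For the upper bound, let $T$ be the PPI estimator. For $s\in c\mathcal S$, the likelihood ratio of the labeled sample has second moment at most $e^{c^2}$. So the remainder in the expansion of $\hat\theta$ stays negligible, uniformly over these alternatives. Under $\mathbb P_s$,
$$\sqrt n\{T-\theta(P_s)\}=\sqrt n(P_n-P_s)(\varphi-\gamma g)+\gamma\sqrt n(Q_N-Q_s)g+o_p(1),$$
with the second term absent in the ISS setting. The leading part has mean zero and variance at most
$$(1+c/\sqrt n)\big\{\operatorname{Var}(\varphi-\gamma g)+\gamma(1-\gamma)\operatorname{Var}g\big\}.$$
The factor in braces equals the expression in (8). ∎

## Appendix B. Proof of claims in Section 6

### Proof of Proposition 6.1

Case (b) of Theorem 5.1 applies with $y_0=1$. Also $\operatorname{Var}Y=1$ unless $A$ is empty. It therefore suffices to show that $\operatorname{Var}E[Y\mid\mathcal D]\to0$ in probability, over $A$ and the construction of $\mathcal D$.

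Suppose instead that this variance exceeds some $\varepsilon>0$ with probability at least $\varepsilon$, for infinitely many $d$. Given labeled pairs, construct $\mathcal D$ in polynomial time, generating the unlabeled covariates uniformly. The number of strata is bounded. So a bounded number of further pairs estimates $\operatorname{Var}E[Y\mid\mathcal D]$ to within $\varepsilon/3$, except with probability $\varepsilon/4$.

With independent labels this variance is zero. Comparing the estimate with $\varepsilon/2$ thus distinguishes the two cases with advantage at least $\varepsilon/2$, contrary to LPN. ∎

### Proof of Proposition 6.2

Choose $\chi=\chi_n$ uniformly among functions with mean zero under the uniform law. For a fixed set $C$, Hoeffding's inequality for sampling without replacement shows that $|E\chi1_C|>1/n$ has probability $\exp\{-\Omega(2^n/n^2)\}$. There are $\exp\{O(n2^{n/2})\}$ circuits of size at most $2^{n/2}$. So we can fix $\chi_n$ such that $E\chi1_C\to0$ for every feasible sequence of sets.

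The score for $\theta$ is $\dot s=\frac{16}3(Y-\frac12-\frac14\chi)$, with variance $16/3$. The set $\mathcal S$ consists of the pairs
$$(a\dot s+u(X),\ \sqrt{N/n}\,u),\qquad |a|\le1,\quad|u|\le1,\quad Eu=0 .$$
We omit the second component in the one-sample settings, and take $u=0$ in the ISS setting. The gradient is $(3\dot s/16,0)$, which gives the first row of the table.

The partitions obtained from a feasible estimator are feasible and have boundedly many cells. For a uniformly bounded $r$,
$$E\big(E[r\mid\mathcal C_1]\big)^2\le\|r\|_\infty\sum_{C\in\mathcal C_1}|E[r1_C]| ,$$
and likewise for $\mathcal C_2$. Hence the projection of $r$ tends to zero whenever $P(y\mid x)\,r(x,y)$ is a constant multiple of $\chi(x)$. The projection of $\chi$ on $\mathcal C_2$ also tends to zero. We use the identities
$$P(y\mid x)=\tfrac12+\tfrac14(2y-1)\chi(x),\qquad P(y\mid x)\,\dot s(x,y)=2y-1 .$$

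In the supervised and OSS settings, take $a=1/4$ and $u=-\chi$. Then $P(y\mid x)\,s_1=-\chi/2$, so $\|\Pi s\|\to0$, while $\langle\varphi,s\rangle=1/4$. By (4), $\liminf_nV_\lambda(\mathcal C)\ge\lambda^2/16$. Theorem 4.1 gives $V_{\rm poly}=\infty$.

In the ISS setting, put $s'=2(2Y-1)$. Then $P(y\mid x)(s'-\dot s)=\chi/2$, so $\|\Pi\dot s\|^2\le E s'^2+o(1)=4+o(1)$. Theorem 4.1 gives $V_{\rm poly}\ge1/4$. The sample mean minus $1/2$ is unbiased for $\theta$ with variance at most $1/(4n)$, so equality holds. ∎

### Proof of Proposition 6.3

The Cauchy–Schwarz argument in Step 1 of the proof of Theorem 4.1 shows that, for all $\psi$ and $s\in\mathcal S$,
$$V_\lambda(\psi)\ge\frac{\langle\varphi,s\rangle^2}{\|s\|^2+\lambda^{-2}} .$$
Taking $s$ proportional to a clipped and recentered $\varphi$ gives $V_{\rm poly}\ge\limsup_n\|\varphi\|^2$. If $\varphi$ has arbitrarily accurate feasible approximations, substituting them in (6) gives equality.

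Now suppose $V_{\rm poly}<\infty$. Let $s$ be half the centered sign of $\psi^\circ-\varphi$, componentwise. Then $s\in\mathcal S$ and $\langle\psi-\varphi,s\rangle=\frac12\|\psi^\circ-\varphi\|_1$, where $\|\cdot\|_1$ sums the two $L^1$ norms. By (6), feasible $\psi$ make $\limsup_n\|\psi^\circ-\varphi\|_1$ arbitrarily small.

After clipping both functions at $B$, their squared $L^2$ distance is at most $2B\|\psi^\circ-\varphi\|_1$. The clipped $\psi^\circ$ is feasible up to rounding. By uniform integrability, the clipped $\varphi$ is uniformly close to $\varphi$ for large $B$. So $\varphi$ has arbitrarily accurate feasible approximations in $L^2$. ∎

## Appendix C. Technical lemmas

**Lemma C.1.** For distribution functions $G$ and $G'$,
$$\tfrac12\sup_b|G(b)-G'(b)|^2\le\int|G-G'|\,d(G+G').$$

*Proof.* Suppose $G(b)-G'(b)=D>0$. For $x\le b$ we have $G(x)-G'(x)\ge G(x)-G'(b)$. The quantile function satisfies $G(G^{-1}(v))\ge v$, and $G^{-1}(v)\le b$ when $0<v\le G(b)$. Hence
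$$\int|G-G'|\,dG\ge\int_0^{G(b)}(v-G'(b))_+\,dv=D^2/2 .$$
For the other sign, exchange $G$ and $G'$. ∎

**Lemma C.2.** Under Assumption 2.1, for each $\varepsilon>0$ there is $B$ such that every $s\in\mathcal S$ has an approximation $s^B\in\mathcal H$ with $\|s^B\|_\infty\le B$ and $\|s-s^B\|\le\varepsilon$. For each $c$,
$$\mathrm{TV}(\mathbb P_{as},\mathbb P[as^B])\le c\varepsilon+o(1),$$
uniformly over base points, $s\in\mathcal S$ and $|a|\le c$.

*Proof.* Clip at $B/2$ and recenter. Uniform integrability gives the first claim.

We have $\sqrt{1+as_1^B/\sqrt n}=1+as_1^B/(2\sqrt n)+O(1/n)$ uniformly. By Assumption 2.1, the $L^2$ distance between the square-root densities of one observation from the first sample is at most
$$n^{-1/2}\big\{\tfrac c2\|s_1-s_1^B\|_{L^2(P)}+o(1)\big\}.$$
The same holds for the second sample, with $N$ in place of $n$. The square of this distance is subadditive over independent observations, and the distance bounds total variation. ∎

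**Lemma C.3.** For fixed $c$ and $B$, as $\min(n,N)\to\infty$,
$$1-\mathrm{TV}(\mathbb P[at],\mathbb P[a't])=2\Phi(-|a-a'|\,\|t\|/2)+o(1),$$
uniformly over $\mathbb P$, $|a|,|a'|\le c$, and $t\in\mathcal H$ with $\|t\|_\infty\le B$.

*Proof.* It suffices to consider sequences along which $|a-a'|\,\|t\|\to\Delta$. Under $\mathbb P[at]$, the log likelihood ratio $J$ of $\mathbb P[a't]$ is a sum of independent, uniformly small terms. A second-order expansion shows that its mean tends to $-\Delta^2/2$ and its variance to $\Delta^2$. By Lindeberg's theorem, $J$ converges in law to $\Delta\xi-\Delta^2/2$. Therefore
$$1-\mathrm{TV}=E\min(1,e^J)\to2\Phi(-\Delta/2).\qquad∎$$
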